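# Local antinorms and the lower spectral radius of nonnegative matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the complexity of approximating the lower spectral radius of a finite family of nonnegative $d\times d$ matrices, with no assumption on irreducibility or on the position of zeros. Products of length $n$ give this quantity with relative error $O(n^{-1/(2d+1)})$. The constant is explicit, and an example shows that the order $1/d$ of the exponent is optimal. It follows that the approximation problem is PSPACE-complete, for both ordinary and max-plus products. We also obtain guaranteed bounds from polytope antinorms after a regularization, and an algorithm for the lower Lyapunov exponent of every finite family of rational Metzler matrices. The proof replaces a common polytope antinorm, which may give a poor bound, by a system of antinorms adapted to each long product.

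**AMS 2020 subject classification:** 15A60, 15B48, 68Q17, 93C30

## 1 Introduction

Consider the switching system $x_{t+1}=A(t)x_t$, where each $A(t)$ is chosen from a finite family $\mathcal A=\{A_1,\dots,A_m\}$ of $d\times d$ matrices. For a word $w=s_1\dots s_n$ in the letters $1,\dots,m$, put $|w|=n$ and $A_w=A_{s_1}\cdots A_{s_n}$. The *lower spectral radius*, introduced by Gurvits [8], is
$$
\check\rho=\lim_{n\to\infty}\check\rho_n=\inf_{n\ge1}\check\rho_n,\qquad \check\rho_n=\min_{|w|=n}\|A_w\|^{1/n}.
$$
One switching sequence drives all trajectories to zero if and only if $\check\rho<1$. For nonnegative matrices, $\check\rho$ also governs counting problems for words and partitions [6, 10] and differences of random Cantor sets [4].

Every product bounds $\check\rho$ from above, so the difficulty lies in lower bounds. For an integer family, $\check\rho=0$ if some product vanishes, and $\check\rho\ge1$ otherwise. Tsitsiklis and Blondel [17] combined this with Paterson's undecidability theorem [13] to show that no algorithm approximates $\check\rho$. For nonnegative matrices they proved NP-hardness. This leaves two questions. How hard is the problem for nonnegative matrices? How fast does $\check\rho_n$ converge? As far as we know, both have remained open.

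The existing methods for nonnegative matrices need further hypotheses. The conic method of [14] uses an embedded invariant cone, and the polytope algorithm of [6] terminates under a condition on a minimizing product. The convergence results of [7] also require additional assumptions; see [1] for the role of domination. Guglielmi, Laglia and Protasov [5] bound the lower exponent of a positive continuous-time system from below by a polytope antinorm. They estimate the error when each matrix is irreducible, because the trajectories then stay in an embedded cone, where norms and antinorms are comparable.

The closest result without such hypotheses concerns max-plus products. Colcombet and Daviaud [2] gave an approximation algorithm for them; see [3] for the formulation in terms of matrices. Replacing sums by maxima in the family of all products of length $s$ changes the resulting estimate of $\check\rho$ by a factor of at most $d^{1/s}$. Hence bare computability for nonnegative matrices can be deduced from [2], and we do not count it as our contribution. That route starts from $m^s$ matrices, and the best bound known to us for the max-plus algorithm itself is exponential space.

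We answer both questions. The method, which uses an inequality resembling the antinorm condition of [5], has three parts:

1) A long product is cut into blocks having the same *triangular rank* $k$ as the whole product. These blocks carry $k$ chains of linear antinorms.

2) Up to a controlled error, the growth of these antinorms determines every entry of the product. This replaces the embedded cone.

3) Along each chain the logarithmic growth is additive, so a small sample of blocks reproduces it. The rest is done by induction on the rank.

The plan of factoring a word and averaging its homogeneous parts comes from [2], which rests on Simon's factorization forests [16]. Shortening such an induction by a small numerical invariant is in the spirit of Jecker [9]. Our induction has only $d$ levels, and this gives both the rate and the space bound.

Section 2 states the rate (Theorem 1) and deduces it from a theorem on scaling products (Theorem 2). Section 3 constructs the local antinorms, Section 4 gives the algorithms, and Section 5 shows that the order of the rate is sharp. The induction proving Theorem 2 is carried out in the Appendix.

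Everywhere below $d\ge2$, the norm of a matrix is its largest absolute row sum, and $A(i,j)$ denotes an entry. Inequalities between matrices are entrywise, and $\mathbf 1=(1,\dots,1)^T$. The empty word corresponds to the identity matrix.

## 2 Lower and upper bounds

In Sections 2 and 3 the matrices of $\mathcal A$ are nonnegative and not all zero. We write $\kappa$ for the ratio of their largest entry to their smallest positive entry.

### 2.1 Polytope antinorms

An *antinorm* is a nonzero, nonnegative, concave, positively homogeneous function on $\mathbb R^d_+$. It is a *polytope antinorm* if it is a minimum of finitely many linear functionals.

**Proposition A** [5, 6]. *If an antinorm $f$ satisfies*
$$
f(Ax)\ge\mu f(x),\qquad A\in\mathcal A,\quad x\in\mathbb R^d_+, \tag{1}
$$
*then $\check\rho\ge\mu$.*

Indeed, antinorms are monotone, so $\mu^{|w|}f(\mathbf 1)\le f(A_w\mathbf 1)\le\|A_w\|f(\mathbf 1)$, and $f(\mathbf 1)>0$.

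**Example 1.** For $\mathcal A=\{\operatorname{diag}(4,1),\operatorname{diag}(1,4)\}$ we have $\check\rho=2$, but no polytope antinorm satisfies (1) with $\mu>1$. To see this, take a point of the polyhedron $\{f\ge1\}$ with the least first coordinate. If that coordinate is positive, apply the second matrix. If it is zero, apply the first matrix to the lowest point of the polyhedron on the vertical axis.

Thus a single polytope antinorm does not suffice in general.

### 2.2 The rate of convergence

**Theorem 1.** *For every finite family of nonnegative $d\times d$ matrices and every $n\ge2^{d^2}$,*
$$
\check\rho\ \le\ \check\rho_n\ \le\ (d\kappa)^{\varepsilon_n}\,\check\rho,\qquad\text{where}\quad \varepsilon_n=2^{2d^2+11}\,n^{-1/(2d+1)} .
$$

The estimate does not depend on the number of matrices. It is homogeneous, so we normalize the smallest positive entry to be $1$ and put
$$
L=\ln(d\kappa),\qquad T=2^{d^2}.
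$$
Then $d\le e^L$, $\|A_w\|\le e^{L|w|}$, and
$$
\text{every positive entry of }A_w\text{ lies in }[1,e^{L|w|}]. \tag{2}
$$

The *pattern* of a matrix is the set of positions of its positive entries, and the pattern of $w$ is that of $A_w$. The pattern of a product depends only on the patterns of its factors. Let $\bar w$ be a shortest word with the pattern of $w$. Its prefixes have distinct patterns, so $|\bar w|\le\min\{|w|,T\}$.

For nonnegative matrices write $X\sim_E Y$ if $e^{-LE}Y\le X\le e^{LE}Y$. Such matrices have the same pattern. The errors $E$ add when relations are chained or multiplied. For $0<\theta\le1$, let $X^{\circ\theta}$ be the entrywise power.

**Definition 1.** A word $w'$ is a *$\theta$-copy of $w$ with error $E$* if
$$
A_{w'}\sim_E A_w^{\circ\theta}\qquad\text{and}\qquad \bigl|\,|w'|-\theta|w|\,\bigr|\le E .
$$

By (2), every word $u$ is a $\theta$-copy of itself with error $|u|$.

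**Lemma 1.** *Let $0<\theta\le1$.*

(a) *If $X\sim_EY$, then $X^{\circ\theta}\sim_{\theta E}Y^{\circ\theta}$.*

(b) *For nonnegative $d\times d$ matrices, $(X_1\cdots X_s)^{\circ\theta}\sim_s X_1^{\circ\theta}\cdots X_s^{\circ\theta}$.*

(c) *If $w_i'$ is a $\theta$-copy of $w_i$ with error $E_i$, then $w_1'\cdots w_s'$ is a $\theta$-copy of $w_1\cdots w_s$ with error $s+\sum E_i$.*

*Proof.* Part (a) is immediate. An entry of $X_1\cdots X_s$ is a sum of $d^{s-1}$ terms $t_j\ge0$, and
$$
\Bigl(\sum t_j\Bigr)^\theta\le\sum t_j^\theta\le d^{s-1}\Bigl(\sum t_j\Bigr)^\theta .
$$
This gives (b), and (c) follows. ∎

The next theorem is the main technical result. It says that any product can be scaled down while all its entries keep nearly the same exponential rates.

**Theorem 2.** *Let $K\ge T$ be an integer, $A_w\ne0$, and $0<\theta\le1$. Then $w$ has a $\theta$-copy with error at most*
$$
\frac{9\cdot2^d\,T}{K}\,\theta|w|+(400\,dK^2)^d .
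$$

Its proof uses Section 3 and is given in the Appendix.

### Proof of Theorem 1

If some product vanishes, then one of length at most $T$ does, and $\check\rho_n=\check\rho=0$. Otherwise $1\le\check\rho\le\check\rho_n\le e^L$, so we may assume $\varepsilon_n<1$.

Put $\gamma=1/(2d+1)$ and $K=\lfloor n^\gamma/(20\sqrt d)\rfloor$. Since $n^\gamma>2^{11}T^2$, we have $K\ge T$ and $K\ge n^\gamma/(40\sqrt d)$. Also $\sqrt d\,2^d\le T$. Hence, whenever $\theta|w|\le n$, the error in Theorem 2 is at most
$$
E=361\,T^2n^{1-\gamma}<n .
$$

Take $s>n$ and a word $w$ of length $s$ with $\|A_w\|=\check\rho_s^{\,s}$. Let $w'$ be its $\theta$-copy for $\theta=(n-E)/s$. Then
$$
n-2E\le|w'|\le n,\qquad \|A_{w'}\|\le d\,e^{LE}\|A_w\|^\theta\le e^{L(E+1)}\check\rho_s^{\,n}.
$$
Appending at most $2E$ letters gives a word of length $n$. Therefore $\check\rho_n^{\,n}\le e^{L(3E+1)}\check\rho_s^{\,n}$. Let $s\to\infty$ and note that $(3E+1)/n\le\varepsilon_n$. ∎

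## 3 Local antinorms

A *path* through a factorization $w=u_1\cdots u_h$ is a sequence of indices $i_0,\dots,i_h$ with $A_{u_t}(i_{t-1},i_t)>0$ for all $t$. Its *weight* is the product of these entries. Thus $A_w(i,j)$ is the sum of the weights of the paths from $i$ to $j$.

A path defines a chain of linear antinorms $f_t(x)=x_{i_t}$, which satisfy a local version of (1):
$$
f_{t-1}(A_{u_t}x)\ge A_{u_t}(i_{t-1},i_t)\,f_t(x).
$$
We look for a few such chains that account for all the growth of a product.

### 3.1 The triangular rank

**Definition 2.** The *triangular rank* $r(w)$ is the largest $k$ for which there are indices $i_1,\dots,i_k$ and $j_1,\dots,j_k$ such that the matrix $\bigl(A_w(i_a,j_b)\bigr)_{a,b=1}^k$ is upper triangular with positive diagonal.

Such a matrix is nonsingular. So the indices in each list are distinct, and $1\le r(w)\le d$ when $A_w\ne0$. Rank one means that the pattern is a rectangle. In that case $A_w$ maps the orthant into a cone embedded in one of its faces, which is the situation of [5]. The next lemma provides a substitute for every rank.

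**Lemma 2.** (a) *If $u$ is a factor of $w$, then $r(u)\ge r(w)$.*

(b) *Let $w=u_1\cdots u_hz$ and $r(u_1)=\dots=r(u_h)=r(w)=k\ge1$. There are $k$ paths $p_a(0),\dots,p_a(h)$, $a=1,\dots,k$, through $u_1\cdots u_h$ that are distinct at every time and have the following property. For every path $i_0,\dots,i_h$ there are labels*
$$
1\le b_1\le a_1\le b_2\le a_2\le\dots\le b_h\le a_h\le k
$$
*such that, for all $t$,*
$$
A_{u_t}\bigl(i_{t-1},p_{b_t}(t)\bigr)>0,\qquad A_{u_t}\bigl(p_{a_t}(t-1),i_t\bigr)>0 . \tag{3}
$$

*Proof.* Take a triangular submatrix of $A_w$ of order $r(w)$. For each of its diagonal entries choose a path $p_a$ through the letters of $w$.

Let $u$ be a factor of $w$. If $A_u$ has a positive entry from the position of $p_a$ before $u$ to the position of $p_b$ after $u$, then the entry $(a,b)$ of the chosen submatrix is positive. Hence $a\le b$. So these paths give a triangular submatrix with positive diagonal for every factor of $w$. This proves (a) and shows that the paths are distinct at every time. In (b), we record their positions at the ends of the $u_t$.

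Fix a path $i_0,\dots,i_h$ and a time $t$. Let $b_t$ be the least label satisfying the first inequality in (3), or $k+1$ if there is none. Let $a_t$ be the largest label satisfying the second, or $0$ if there is none.

Suppose $a_t<b_t$. In the triangular submatrix of $A_{u_t}$, insert the row $i_{t-1}$ and the column $i_t$ after position $a_t$. The result is triangular with positive diagonal and has order $k+1$, contrary to $r(u_t)=k$. Thus $1\le b_t\le a_t\le k$.

Finally, (3) gives a path from $p_{a_t}(t-1)$ through $i_t$ to $p_{b_{t+1}}(t+1)$. Triangularity for the factor $u_tu_{t+1}$ implies $a_t\le b_{t+1}$. ∎

### 3.2 Framed factorizations

We now keep only the information that survives when parts of a word are replaced.

**Definition 3.** Consider a factorization
$$
w=z_0\,(x_1y_1)\,z_1\,(x_2y_2)\cdots(x_qy_q)\,z_q,\qquad q\ge1,\quad |x_l|,|y_l|\le T .
$$
We call the words $x_ly_l$ *cuts*, the words $z_l$ *cores*, and the words $v_l=y_lz_lx_{l+1}$ *chunks*. Here $y_0$ and $x_{q+1}$ are empty, so $w=v_0\cdots v_q$.

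The factorization is *framed* if, for some $k\le d$, each cut is given distinct indices $p^l_1,\dots,p^l_k$ such that:

(i) $g_l(a):=A_{v_l}(p^l_a,p^{l+1}_a)>0$ for $1\le l<q$ and all $a$.

(ii) For every path through the factorization there are labels $1\le b_1\le a_1\le\dots\le b_q\le a_q\le k$ such that
$$
A_{x_l}(i_l,p^l_{b_l})>0,\qquad A_{y_l}(p^l_{a_l},j_l)>0\qquad\text{for all }l,
$$
where $i_l$ and $j_l$ are the positions of the path before $x_l$ and after $y_l$.

Conditions (i) and (ii) depend only on patterns. So they persist when a core is replaced by a word with the same pattern. They also persist when consecutive cores, with the cuts between them, are merged into one core.

Divide the chunks into consecutive *segments*, with words $W_1,\dots,W_R$. Declare some segments that contain neither $v_0$ nor $v_q$ to be *light*, and call the others *heavy*. We assign a matrix $M_J$ to each segment.

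- For a heavy segment, $M_J=A_{W_J}$.
- For a light segment $W_J=v_l\cdots v_{l'}$, the matrix $M_J$ has the pattern of $W_J$, and
$$
M_J(p^l_a,p^{l'+1}_a)=g_l(a)\cdots g_{l'}(a),\qquad a=1,\dots,k .
$$
All its other positive entries equal $1$.

Thus a light segment records only its pattern and the growth of the $k$ antinorms.

**Lemma 3.** *For a framed factorization,*
$$
A_w\sim_{3Tq+\Sigma}M_1\cdots M_R,
$$
*where $\Sigma$ is the total length of the $2d$ longest light segments (of all of them, if there are fewer).*

*Proof.* We have $M_J\le A_{W_J}$, so $M_1\cdots M_R\le A_w$.

For the opposite bound, let $A_w(i,j)>0$. There are at most $d^{3q}$ paths from $i$ to $j$ through the factorization. Take one of largest weight, with labels as in (ii). At every cut with $b_l=a_l$, change its position between $x_l$ and $y_l$ to $p^l_{a_l}$. The result is again a path. By (2), each change divides the weight by at most $e^{2TL}$.

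Call a light segment $v_l\cdots v_{l'}$ *exceptional* if $b_l<a_{l'+1}$. Segments that are not neighbours involve disjoint ranges of cuts, and the labels are monotone. So at most $2(k-1)$ segments are exceptional.

On a light segment that is not exceptional, all labels equal one number $a$. The new path then passes through $p_a^l,\dots,p_a^{l'+1}$, and its weight there is at most $g_l(a)\cdots g_{l'}(a)$. This is the corresponding entry of $M_J$. On a heavy segment the weight is also at most the corresponding entry of $M_J$. On an exceptional segment it is at most $e^{L|W_J|}$ times that entry. Therefore
$$
A_w(i,j)\le d^{3q}\,e^{2TLq}\,e^{L\Sigma}\,(M_1\cdots M_R)(i,j).
$$
It remains to use $d\le e^L$ and $2T+3\le3T$. ∎

## 4 Algorithms and complexity

### 4.1 Algorithm (N) for nonnegative matrices

The input consists of a family $\mathcal A$ of nonnegative rational matrices and rational numbers $\mu>0$ and $0<\varepsilon\le1$. All numbers are written in binary, and $d$ and $m$ are part of the input. The algorithm is nondeterministic.

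*Initialization.* Choose $n\ge2^{d^2}$ with $(d\kappa)^{\varepsilon_n}\le1+\varepsilon/4$. Put $\lambda=(1+\varepsilon/4)^2\mu$ and $x=\mathbf 1$.

*Main loop.* Repeat $n$ times: guess $A\in\mathcal A$ and replace $x$ by $\lambda^{-1}Ax$, rounding each coordinate up with relative error at most $\varepsilon/4$.

*Output.* Accept if $x\le\mathbf 1$.

The lower complexity bound comes from a known result. It is the matrix form of nonuniversality for automata in which every state is both initial and final.

**Theorem B** [11]. *It is PSPACE-complete to decide whether a finite family of square matrices with entries $0$ and $1$ has a zero product.*

**Theorem 3.** *Distinguishing $\check\rho\le\mu$ from $\check\rho\ge(1+\varepsilon)\mu$ for nonnegative rational matrices is PSPACE-complete. A number in $[\check\rho,(1+\varepsilon)\check\rho]$ can be computed in polynomial space.*

*Proof.* Suppose $\check\rho\le\mu$. By Theorem 1, some product of length $n$ has norm at most $\bigl((1+\varepsilon/4)\mu\bigr)^n$, and the run that guesses it accepts. Conversely, an accepting run gives a product of norm at most $\lambda^n$. Then $\check\rho\le\lambda<(1+\varepsilon)\mu$.

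We can choose $n$ with
$$
\log n=O\bigl(d\,(d^2+\log\log(4d\kappa)+\log(1/\varepsilon))\bigr),
$$
which is polynomial in the input size. Store the coordinates of $x$ in floating point, with zero represented exactly. There are no subtractions, so mantissas of $O(\log(d/\varepsilon))$ bits suffice. The exponents are bounded by $n$ times a polynomial in the input size. Thus the algorithm uses polynomial space, and Savitch's theorem [15] makes it deterministic.

If $\check\rho\ne0$, it lies between the smallest positive entry and $d$ times the largest entry. One call, with $\mu$ equal to half the smallest positive entry, therefore decides whether $\check\rho=0$. Bisection with polynomially many further calls gives the approximation.

Hardness follows from Theorem B with $\mu=1/2$ and $\varepsilon=1$. ∎

### 4.2 Polyhedral cones and max-plus products

**Corollary 1.** *Let a finite rational family preserve a solid pointed polyhedral cone given by rational generators. Then its lower spectral radius can be approximated in polynomial space. For the cone of positive semidefinite matrices there is no approximation algorithm.*

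*Proof.* Let the nonzero generators be the columns of $V$. Linear programming gives nonnegative rational matrices $B_s$ with $A_sV=VB_s$. For $c$ in the interior of the dual cone,
$$
c^TA_wV\mathbf 1=c^TVB_w\mathbf 1 .
$$
The left side is comparable to $\|A_w\|$ and the right side to $\|B_w\|$, uniformly in $w$. So the two families have the same lower spectral radius, and Theorem 3 applies.

For any integer family, the operators $X\mapsto AXA^T$ preserve the semidefinite cone and have lower spectral radius $\check\rho^{\,2}$. The second claim thus follows from [17]. ∎

Now take matrices $Z_1,\dots,Z_m$ over $\mathbb Z\cup\{-\infty\}$. Let $n\chi_n$ be the minimum, over their max-plus products of length $n$, of the largest entry. Put $\chi=\lim\chi_n$. Let $\omega$ be the difference between the largest and the smallest finite entry of the $Z_s$.

**Corollary 2.** *We have $\chi\le\chi_n\le\chi+\varepsilon_n\omega$ for $n\ge2^{d^2}$. Approximating $\chi$ within a given additive error is PSPACE-complete.*

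*Proof.* For the matrices with entries $\exp(tZ_s(i,j))$ we have $t\chi_n\le\ln\check\rho_n\le t\chi_n+\ln d$ and $\kappa=e^{t\omega}$. Apply Theorem 1 and let $t\to\infty$.

A product of the required length can be guessed letter by letter, using exact integers of polynomially many bits. Hardness follows from Theorem B, using the entries $0$ and $-\infty$. ∎

### 4.3 Polytope antinorms after regularization

The obstruction in Example 1 disappears when the zeros are filled in. Theorem 1 bounds the price of doing so. We use the normalization of Section 2 and put
$$
\mathcal A_\delta=\{A+\delta\,\mathbf 1\mathbf 1^T : A\in\mathcal A\}.
$$

**Theorem 4.** *Suppose $\mathcal A$ has no zero product, $n\ge2^{d^2}$, and $0<\delta\le(d\kappa)^{-n}/(2n)$. Let $\mu^*$ be the supremum of those $\mu$ for which some polytope antinorm satisfies (1) for $\mathcal A_\delta$. Then $\mu^*=\check\rho(\mathcal A_\delta)$, and*
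$$
2^{-1/n}(d\kappa)^{-\varepsilon_n}\mu^*\ \le\ \check\rho(\mathcal A)\ \le\ \mu^* .
$$

*Proof.* Denote the products of $\mathcal A_\delta$ by $B_w$. The equality is the standard construction for positive matrices. The ratio of any two entries of $B_w$ is bounded uniformly over nonempty $w$. Hence, for some $c>0$,
$$
\mathbf 1^TB_wx\ge c\,\check\rho(\mathcal A_\delta)^{|w|}\,\mathbf 1^Tx,\qquad x\ge0 .
$$
For $0<\mu<\check\rho(\mathcal A_\delta)$, the infimum $f(x)=\inf_w\mu^{-|w|}\mathbf 1^TB_wx$, which includes the empty word, is therefore a minimum over finitely many words. It is a polytope antinorm satisfying (1). Together with Proposition A, this gives $\mu^*=\check\rho(\mathcal A_\delta)$.

Monotonicity gives $\check\rho(\mathcal A)\le\check\rho(\mathcal A_\delta)$. For $|w|=n$,
$$
\|B_w-A_w\|\le e^{Ln}\bigl((1+\delta)^n-1\bigr)\le2n\delta\,e^{Ln}\le1\le\|A_w\| .
$$
So $\check\rho(\mathcal A_\delta)\le2^{1/n}\check\rho_n(\mathcal A)$, and Theorem 1 completes the proof. ∎

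For a fixed family, the regularization thus changes $\check\rho$ by $O\bigl(|\ln\delta|^{-1/(2d+1)}\bigr)$.

### 4.4 Continuous time

Let $A_1,\dots,A_m$ be Metzler matrices, that is, matrices with nonnegative off-diagonal entries. The lower Lyapunov exponent $\check\sigma$ is the infimum of the growth exponents of the transition matrices of $\dot x=A(t)x$, taken over measurable switching laws. Equivalently, $\check\sigma=\ln\check\rho(\mathcal R)$, where $\mathcal R$ is the closure of the set of transition matrices over unit time.

The error estimate of [5] for $\check\sigma$ assumes that every $A_s$ is irreducible. Euler discretizations and brackets for this exponent are the subject of the recent preprint [12], and we claim no novelty for the discretization below. Its use here is that Theorem 3 evaluates the discrete bounds for all zero patterns.

**Theorem 5.** *The lower Lyapunov exponent of every finite family of rational Metzler matrices can be computed with any prescribed accuracy.*

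*Proof.* After adding a multiple of $I$, we may assume $A_s\ge0$. For $N>m$ put
$$
\mathcal B_N=\Bigl\{I+N^{-2}\sum_sk_sA_s\ :\ k_s\in\mathbb Z_{\ge0},\ \ N-m\le\sum_sk_s\le N\Bigr\},\qquad \alpha_N=N\ln\check\rho(\mathcal B_N).
$$
Suppose the modes are active for times $t_s$ in an interval of length $1/N$. The transition matrix is then at least $I+\sum t_sA_s$. Taking $k_s=\lfloor N^2t_s\rfloor$, we see that it dominates a member of $\mathcal B_N$. Thus $\alpha_N\le\check\sigma$.

Conversely, each member of $\mathcal B_N$ is within $O(N^{-2})$ of a transition matrix over time $1/N$. So each product of $N$ members is within $O(1/N)$ of $\mathcal R$. Fix $\varepsilon\in(0,1)$. All nonnegative matrices sufficiently close to a given $\Phi\in\mathcal R$ dominate $(1-\varepsilon)\Phi$. Since $\mathcal R$ is compact, for large $N$ every product of $N$ members of $\mathcal B_N$ dominates $(1-\varepsilon)\Phi$ for some $\Phi\in\mathcal R$. Hence $\alpha_N\ge\check\sigma+\ln(1-\varepsilon)$, and $\alpha_N\to\check\sigma$.

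Theorem 3 now gives computable lower bounds converging to $\check\sigma$. Upper bounds with infimum $\check\sigma$ are the numbers $t^{-1}\ln\|\Phi\|$, where $\Phi$ is the transition matrix of a piecewise constant law on $[0,t]$ with rational times. Enumerate both kinds of bounds until they are close enough. ∎

## 5 An illustrative example: slow convergence

The exponent in Theorem 1 must decrease like $1/d$. This remains true if norms are replaced by spectral radii.

**Proposition 1.** *For every $k\ge1$ there is a family of matrices of order $d=3k+1$, with entries $0,1,2$, such that $\check\rho=1$ and*
$$
\rho(A_w)^{1/n}\ge2^{\,n^{-1/k}}\qquad\text{for every word }w\text{ of length }n\ge1 .
$$

*Proof.* The letters are $s=0,\dots,k$, and the matrices $A_s$ are block diagonal. One component has order one; it equals $2$ for $s<k$ and $0$ for $s=k$. For $i=1,\dots,k$, the $i$th component is
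$$
\begin{pmatrix}1&0&0\\0&2&0\\0&0&1\end{pmatrix}\ (s<i-1),\qquad
\begin{pmatrix}1&1&0\\0&0&2\\0&0&1\end{pmatrix}\ (s=i-1),\qquad
\begin{pmatrix}0&0&0\\2&2&0\\1&1&0\end{pmatrix}\ (s\ge i).
$$
If $w$ does not contain $k$, then $\rho(A_w)\ge2^n$. Otherwise, after a cyclic shift, we may assume that $w$ ends with $k$.

Cut $w$ after every letter that is at least $i$, and call the pieces *intervals of level $i$*. The intervals of level $0$ are single letters. Let an interval $P$ of level $i$ consist of intervals of level $i-1$ with lengths $n_1,\dots,n_r$. The $i$th component of $A_P$ has the form $c\,(1,1,0)$, where the column $c$ satisfies
$$
c_2=2^{n_1},\qquad c_1=\sum_{j\ge2}2^{n_j}.
$$
Therefore the $i$th component of $A_w$ has spectral radius
$$
\prod_P\ \sum_j2^{n_j}, \tag{4}
$$
where $P$ runs over the intervals of level $i$.

Let $l_i(t)$ be the length of the interval of level $i$ containing position $t$. By (4),
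$$
\log_2\rho(A_w)\ \ge\ \sum_P\max_jn_j\ \ge\ \sum_P\frac{\sum_jn_j^2}{|P|}\ =\ \sum_{t=1}^n\frac{l_{i-1}(t)}{l_i(t)} .
$$
For fixed $t$, the product of the last ratios over $i=1,\dots,k$ is $1/l_k(t)\ge1/n$. Averaging over $i$ and applying the inequality between arithmetic and geometric means gives $\log_2\rho(A_w)\ge n^{1-1/k}$. In particular, $\check\rho\ge1$.

Finally, put $w_0=0$, and obtain $w_i$ from $w_{i-1}^N$ by changing the last letter to $i$. For $w=w_k$, the $|w|$th root of (4) equals $\bigl(N2^{N^{i-1}}\bigr)^{1/N^i}$. This tends to $1$ as $N\to\infty$, so $\check\rho=1$. ∎

### Conclusion

Approximating the lower spectral radius of nonnegative matrices is PSPACE-complete. The best convergence exponent valid for all nonnegative families of order $d$ is at least $1/(2d+1)$, and it is at most $3/(d-1)$ when $d\equiv1\pmod 3$. We have not determined its exact value. The constants in Theorem 1 are too large for practical computation, and Theorem 5 comes with no complexity bound.

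## Appendix

**Proof of Theorem 2.** Put
$$
\eta_{d+1}=0,\qquad \eta_k=2\eta_{k+1}+9T/K,\qquad C_k=(400dK^2)^{d+1-k}.
$$
We prove by downward induction on $k$ that every word of rank at least $k$ has, for every $\theta\in(0,1]$, a $\theta$-copy with error at most $\eta_k\theta|w|+C_k$. The case $k=1$ is the theorem, since $\eta_1\le9\cdot2^dT/K$.

For $k=d+1$ there is nothing to prove. The empty word is its own copy with error $0$. So let $w$ be nonempty with $r(w)=k$. Write
$$
n=|w|,\qquad \ell=\theta n,\qquad \eta=\eta_{k+1},\qquad C=C_{k+1}\ge1 .
$$

*Step 1. Blocks.* By Lemma 2(a), all factors of $w$ have rank at least $k$. Repeatedly remove the shortest nonempty prefix of rank $k$. This gives $w=u_1\cdots u_hz$, where each block $u_t$ has rank $k$. The tail $z$, and each block with its last letter removed, is empty or has rank greater than $k$.

Let $u$ be a concatenation of at most $4K$ pieces, each a block or the tail. Apply the induction hypothesis to the parts of higher rank, keep the single letters, and use Lemma 1(c). For every $\theta'\in(0,1]$ we obtain a $\theta'$-copy of $u$ with error at most
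$$
\eta\theta'|u|+4K(C+3). \tag{5}
$$
If $h<2K$, this already proves the claim. Assume from now on that $h\ge2K$.

*Step 2. Cuts.* Put $q=\lfloor h/(2K)\rfloor\le n/(2K)$. Divide the first $2Kq$ blocks into $q$ consecutive groups, and each group into $K$ consecutive pairs. In each group select a shortest pair. The selected pairs have total length at most $n/K$.

Replace each of the two blocks of the $l$th selected pair by a shortest word with the same pattern. Call these words $x_l$ and $y_l$. The resulting word is
$$
\hat w=z_0(x_1y_1)z_1\cdots(x_qy_q)z_q ,
$$
and (2) gives
$$
A_{\hat w}\sim_{n/K}A_w,\qquad 0\le n-|\hat w|\le n/K . \tag{6}
$$

This factorization is framed by Lemma 2(b). The index $p^l_a$ is the position of $p_a$ in the middle of the $l$th pair. If that pair is $u_tu_{t+1}$, the labels required in Definition 3 are the labels $b_t$ and $a_{t+1}$ of Lemma 2.

Each core consists of at most $4K$ pieces. Copy the core of a chunk by (5), leaving its two end words unchanged. Since $2T+3\le4K$, this gives, for every $\theta'\in(0,1]$, a $\theta'$-copy of the chunk $v_l$ with error at most
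$$
\eta\theta'|v_l|+D,\qquad D=4K(C+4). \tag{7}
$$

*Step 3. Sampling.* Let $v_0$ and $v_q$ be heavy segments. Group the other chunks from left to right. A chunk longer than $n/K$ forms a heavy segment by itself. Otherwise, take a maximal run of chunks of total length at most $n/K$ as a light segment. Two consecutive segments formed in this way have total length greater than $n/K$. Hence the total number of segments is $R\le2K+1\le3K$.

For each heavy chunk put $\theta_l=\theta$. In each light segment choose numbers $\theta_l\in[0,1]$ such that
$$
\sum_l\theta_l\,\xi_l=\theta\sum_l\xi_l,\qquad \xi_l=\bigl(1,\ |v_l|,\ \ln g_l(1),\dots,\ln g_l(k)\bigr), \tag{8}
$$
where the sums run over that segment. The solutions form a polytope, which is nonempty because it contains the constant solution $\theta$. Choose a vertex. Then at most $k+2\le2d$ of the $\theta_l$ lie strictly between $0$ and $1$.

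We construct $w'$ from $\hat w$ by three operations, and assign an error to each resulting chunk.

- A light chunk with $\theta_l=1$ is kept. Its error is $0$. By the first coordinate of (8), there are at most $\theta q\le\ell/(2K)$ such chunks.
- A heavy chunk, or a light chunk with $0<\theta_l<1$, is replaced by its $\theta_l$-copy from (7). Its error is given by (7). There are at most $2dR\le6dK$ such chunks.
- Within a light segment, a maximal run $v_l\cdots v_{l'}$ of chunks with zero coefficients is merged into one chunk. Its core $z_lx_{l+1}y_{l+1}\cdots z_{l'}$ is replaced by a shortest word with the same pattern. The new chunk has length at most $3T$, and we assign it the error $3T$.

The number of runs is at most the number of other chunks plus $R$, hence at most $\ell/(2K)+9dK$.

By the remarks after Definition 3, the word $w'$ has a framed factorization. Its segments $W_J'$ correspond to the segments $W_J$ of $\hat w$ and have the same patterns. Its number of cuts satisfies
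$$
q'\le\ell/K+15dK .
$$
Let $E_J$ be the sum of the errors assigned in the $J$th segment, and let $E^*=\sum_JE_J$. By (8), $\sum_l\theta_l|v_l|=\theta|\hat w|\le\ell$. Hence
$$
E^*\le\eta\ell+6dKD+3T\Bigl(\frac{\ell}{2K}+9dK\Bigr). \tag{9}
$$

*Step 4. Comparison.* Let $M_J$ and $M_J'$ be the matrices of Lemma 3 for $\hat w$ and $w'$. We claim that
$$
M'_J\sim_{E_J}M_J^{\circ\theta},\qquad \bigl|\,|W'_J|-\theta|W_J|\,\bigr|\le E_J . \tag{10}
$$
For a heavy segment this is the definition of a copy.

For a light segment the two matrices have the same pattern, and they can differ only at the $k$ distinguished positions. A kept or copied chunk contributes $\theta_l\ln g_l(a)$ to the logarithm of the $a$th such entry of $M'_J$, up to $L$ times its error. A merged run contributes a number in $[0,3TL]$. By (8), the main terms add up to $\theta$ times the logarithm of the corresponding entry of $M_J$. The same argument with the second coordinate of (8) gives the length estimate. This proves (10).

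In $\hat w$, the $2d$ longest light segments have total length at most $2dn/K$. By (10), the corresponding total in $w'$ is at most $2d\ell/K+E^*$. Applying in turn Lemma 3, (10), Lemma 1(b), Lemma 3 again, and (6), and using Lemma 1(a) in the last two steps, we get
$$
A_{w'}\ \sim_{e_1}\ \prod_JM'_J\ \sim_{E^*}\ \prod_JM_J^{\circ\theta}\ \sim_{3K}\ \Bigl(\prod_JM_J\Bigr)^{\circ\theta}\ \sim_{e_2}\ A_{\hat w}^{\circ\theta}\ \sim_{\ell/K}\ A_w^{\circ\theta},
$$
where
$$
e_1=3Tq'+\frac{2d\ell}{K}+E^*,\qquad e_2=\Bigl(\frac{3T}{2}+2d\Bigr)\frac{\ell}{K}.
$$
By (9) and the bound on $q'$, the sum of the five errors is at most
$$
2\eta\ell+\Bigl(\frac{15T}{2}+4d+1\Bigr)\frac{\ell}{K}+48dK^2(C+4)+99dKT+3K .
$$
Since $4d+1\le T\le K$ and $C\ge1$, this does not exceed
$$
\Bigl(2\eta+\frac{9T}{K}\Bigr)\ell+340\,dK^2C\ \le\ \eta_k\ell+C_k .
$$
Finally, (6) and (10) give $\bigl||w'|-\ell\bigr|\le E^*+\ell/K$, which is within the same bound. Thus $w'$ is the required copy. ∎
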